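\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WO}{\mathring{W}^{1,2}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sfa}{\mathsf{a}}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of mixed-norm solvability]
{A short proof of mixed-norm solvability for parabolic equations
with partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of D.~Kim's theorem on unique solvability in
$W^{1,2}_{q,p}$ for non-divergence parabolic equations with partially VMO
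coefficients. The proof leads from an integration by parts in $L_2$ to the
mixed-norm estimate through a single mean oscillation inequality, and it
uses no prior result on equations with variable coefficients. It covers all
$p,q\in[2,\infty)$, with no extra assumption when $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
Lu:=u_t+a^{ij}(t,x)u_{x^ix^j}+b^i(t,x)u_{x^i}+c(t,x)u=f
\end{equation}
in the spaces $L_{q,p}((S,T)\times\bR^d)$ with the norm
$$
\|u\|_{L_{q,p}((S,T)\times\bR^d)}
=\Big(\int_S^T\|u(t,\cdot)\|_{L_p(\bR^d)}^q\,dt\Big)^{1/q}.
$$
Write $x=(x^1,x')$. The coefficient $a^{11}$ may be rough in $x^1$ and is VMO
in $(t,x')$. The other $a^{ij}$ may be rough in $(t,x^1)$ and are VMO in $x'$.
Kim \cite{Kim} proved that \eqref{eq}, with zero terminal value, is uniquely
solvable in $W^{1,2}_{q,p}$ if $q>p\ge2$, assuming for $p=2$ that the $a^{ij}$
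do not depend on $x'$. We give a self-contained proof of this theorem, in which
neither $q>p$ nor the extra assumption is needed.

The earlier proofs known to us first construct an unmixed $L_p$-theory for
rough coefficients and then go through a second round of oscillation
estimates. Kim starts from the $L_p$-theory in \cite{KK} and follows
\cite{Kr2} to obtain a mixed-norm theorem for a smaller class of coefficients.
That theorem yields a second $L_p$-theory \cite{Kim2} and a H\"older estimate
for $u_{xx'}$, from which the general case follows. Dong \cite{Dong} treated
all $p\in(1,\infty)$ with unmixed norms, using the $L_p$-theory of divergence
form equations with partially BMO coefficients and the Krylov--Safonov
theorem. He also noted that his results extend to mixed norms. Dong and Kim
\cite{DK18,DK23} pass from unmixed estimates to mixed ones by means of $A_p$
weights and extrapolation. The second of these papers treats the present
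class of coefficients for time fractional equations, and points out that its
arguments apply to $u_t$. These later works reach exponents close to $1$, and
\cite{DK18,DK23} allow weights; we do not recover that generality. See
\cite{Survey} for a survey.

Our proof has no intermediate $L_p$-theory. It also does without divergence
form equations, the Krylov--Safonov theorem, and weights. Three observations
make this possible.

First, it is enough to estimate two scalar functions, $\Delta'u$ and $u_t$,
where $\Delta'$ is the Laplacian in $x'$. After the coefficients are frozen,
$\Delta'$ commutes with the principal part of $L$, and $\partial_t$ commutes
with $\partial_t+a^{11}\Delta$. Hence one lemma handles both functions. It
requires H\"older continuity only for solutions of the frozen equation, and
not for their derivatives in $x^1$.

Second, this H\"older continuity is elementary. Solutions can be
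differentiated in $x'$ at will, and in the two variables $(t,x^1)$ the space
$W^{1,2}_s$ embeds in a H\"older space as soon as $s>3/2$.

Third, an estimate for the frozen operator with just one exponent $s<2$ serves
all $p,q\ge2$ at once. Such an estimate follows from the case $s=2$ by the
Riesz--Thorin theorem.

The ingredients have precedents, and our contribution is the way they are
combined. The mean oscillation method, and the use of functions supported in a
short time interval, are Krylov's \cite{Kr1,Kr2}. The control of $u_{x^1x^1}$
through $u_t$, and the use of embeddings in $(t,x^1)$, appear in \cite{Kim}.
Estimating only $u_{x'x'}$ and recovering $u_{x^1x'}$ by scaling is an idea of
Dong and Krylov \cite{DKr}, used for our class of coefficients in \cite{Dong}.
Lemma \ref{l2} is known \cite{KK}, and its proof below uses the hidden
divergence structure exploited in \cite{Dong}. Lemma \ref{ls} is an easy case
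of Shneiberg's stability theorem \cite{Sh}. Exponents slightly below $2$ were
reached by Kunstmann \cite{Ku} for time-independent coefficients.
Lemma \ref{sharp} is a known form of the Fefferman--Stein theorem, and its
proof is the standard duality argument; see \cite[Chapter IV]{St} and
\cite{Le}.

Section \ref{sec2} contains the theorem and the classical facts that we use.
The frozen operators are studied in Section \ref{sec3}, and the theorem is
proved in Section \ref{sec4}.

As for notation, $u_x$ and $u_{xx}$ are the gradient and the Hessian in $x$,
and $u_{xx'}$ stands for all the $u_{x^ix^j}$ with $(i,j)\ne(1,1)$. If $d=1$,
everything involving $x'$ is to be omitted. The average of $g$ over a set $G$
is $(g)_G$, and $I_G$ is the indicator of $G$. We set
$\Pi_T=(0,T)\times\bR^d$ and $H=\partial_t+\Delta$. The letter $N$ denotes
constants that may change from line to line.

\section{Main result}\label{sec2}

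\begin{assumption}\label{as1}
The coefficients are measurable on $\bR^{d+1}$, and $|b^i|,|c|\le K$. The
matrix $a=(a^{ij})$ is symmetric, with eigenvalues in $[\delta,\delta^{-1}]$
for a constant $\delta\in(0,1)$.
\end{assumption}

Let $B'_r(x')$ be the ball in $\bR^{d-1}$ with center $x'$ and radius $r$, and
put
$$
\Lambda_r(t,x)=(t,t+r^2)\times(x^1-r,x^1+r)\times B'_r(x'),
\qquad \Lambda_r=\Lambda_r(0,0).
$$
With a cylinder $\Lambda=\Lambda_r(t_0,x_0)$ we associate the averages
\begin{equation}\label{avg}
\hat a(t,x^1)=\big(a(t,x^1,\cdot)\big)_{B'_r(x_0')},
\qquad
\check a(x^1)=\big(\hat a^{11}(\cdot,x^1)\big)_{(t_0,t_0+r^2)},
\end{equation}
and the number
$$
\osc(a,\Lambda)=(|a^{11}-\check a|)_\Lambda
+\sum_{(i,j)\ne(1,1)}(|a^{ij}-\hat a^{ij}|)_\Lambda .
$$

\begin{assumption}\label{as2}
For some continuous function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, we
have $\osc(a,\Lambda_r(t,x))\le\omega(R)$ for all $(t,x)$ and $0<r\le R$.
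\end{assumption}

In \cite{Kim} the oscillations are defined by double integrals. Those dominate
ours by Jensen's inequality, so the assumption made there implies
Assumption \ref{as2} with the same $\omega$.

The space $W^{1,2}_{q,p}$ consists of the functions with
$u,u_x,u_{xx},u_t\in L_{q,p}$, normed by the sum of the four norms. For
$T<\infty$, the condition $u(T,\cdot)=0$ defines the subspace
$\WO_{q,p}(\Pi_T)$. We write a single subscript when $q=p$.

\begin{theorem}\label{main}
Let $p,q\in[2,\infty)$ and $T\in(0,\infty)$, and suppose that Assumptions
\ref{as1} and \ref{as2} hold. Then $L$ maps $\WO_{q,p}(\Pi_T)$ one-to-one onto
$L_{q,p}(\Pi_T)$, and
\begin{equation}\label{est}
\|u\|_{W^{1,2}_{q,p}(\Pi_T)}\le N\|Lu\|_{L_{q,p}(\Pi_T)}
\quad\text{for all } u\in\WO_{q,p}(\Pi_T),
\end{equation}
where $N=N(d,\delta,K,p,q,T,\omega)$.
\end{theorem}

Besides the Riesz--Thorin and Hausdorff--Young theorems and the method of
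continuity, we use four classical facts, valid for $1<p,q<\infty$. For the
first three see, for instance, \cite{KrBook}.

\begin{enumerate}
\item[(A)] The heat operator $H$ is an isomorphism of $\WO_p(\Pi_1)$ onto
$L_p(\Pi_1)$. Its inverse is the heat potential
$-\int_t^1e^{(\tau-t)\Delta}g(\tau,\cdot)\,d\tau$.

\item[(B)] $\|v_{xx}\|_{L_p(\bR^d)}\le N(d,p)\|\Delta v\|_{L_p(\bR^d)}$ for
$v\in C_0^\infty(\bR^d)$.

\item[(C)] If $G=\bR^d$, or $G=(-r,r)\times B'_r(0)$ with $1/2\le r\le1$, then
for $v\in W^2_p(G)$ and $0<\varepsilon\le1$,
$$
\|v_x\|_{L_p(G)}\le\varepsilon\|v_{xx}\|_{L_p(G)}
+N(d,p)\varepsilon^{-1}\|v\|_{L_p(G)}.
$$

\item[(D)] The Hardy--Littlewood maximal operators $M_x$ and $M_t$, acting in
$x$ and in $t$ respectively, are bounded in $L_{q,p}(\bR^{d+1})$. For $M_x$
this is the usual maximal theorem. For $M_t$ it is the vector-valued one
\cite{FS,Ba}.
\end{enumerate}

Call $u$ a \emph{test function} for $\Pi_T$ if
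$u\in C_0^\infty((-\infty,T)\times\bR^d)$. Test functions are dense in
$\WO_{q,p}(\Pi_T)$: extend $u$ by zero for $t>T$, shift it to the left in $t$,
mollify, and cut off. Also, integration in $t$ gives
\begin{equation}\label{poin}
\|u\|_{L_{q,p}(\Pi_T)}\le T\|u_t\|_{L_{q,p}(\Pi_T)},
\qquad u\in\WO_{q,p}(\Pi_T).
\end{equation}

\section{Equations with $a^{ij}$ depending only on $(t,x^1)\in\bR^2$}
\label{sec3}

We say that the operator
$$
\cL u=u_t+\sfa^{ij}(t,x^1)u_{x^ix^j}
$$
is \emph{simple} if $\sfa$ is measurable and symmetric, its eigenvalues lie in
$[\delta^3,\delta^{-3}]$, and $\sfa^{11}$ does not depend on $t$. The class of
simple operators is convex, contains $H$, and is preserved by translations and
parabolic dilations. In this section $\cL$ is simple, and constants depend
only on $d$ and $\delta$.

\begin{lemma}\label{l2}
For $u\in\WO_2(\Pi_1)$ we have
$\|u\|_{W^{1,2}_2(\Pi_1)}\le N\|\cL u\|_{L_2(\Pi_1)}$.
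\end{lemma}

\begin{proof}
We may assume that $u$ is a test function. Fix $k\ge2$, multiply $f=\cL u$ by
$u_{x^kx^k}/\sfa^{11}$, and integrate over $\Pi_1$. Since $\sfa^{11}$ depends
only on $x^1$,
$$
\int_{\Pi_1}\frac{u_tu_{x^kx^k}}{\sfa^{11}}
=\frac12\int_{\bR^d}\frac{|u_{x^k}(0,x)|^2}{\sfa^{11}}\,dx\ge0 .
$$
Next, for each pair $(i,j)$,
$$
\int_{\Pi_1}\frac{\sfa^{ij}}{\sfa^{11}}u_{x^ix^j}u_{x^kx^k}
=\int_{\Pi_1}\frac{\sfa^{ij}}{\sfa^{11}}u_{x^ix^k}u_{x^jx^k}.
$$
Indeed, we integrate by parts in $x^k$, and then in one of $x^i$, $x^j$. For
$(i,j)\ne(1,1)$ we choose a variable other than $x^1$, and for $i=j=1$ the
coefficient equals $1$. By ellipticity, $\|u_{xx'}\|_{L_2}\le N\|f\|_{L_2}$.

It follows that $g=u_t+\sfa^{11}u_{x^1x^1}$ satisfies
$\|g\|_{L_2}\le N\|f\|_{L_2}$. Multiplying $g$ by $u_{x^1x^1}$ and using
$\int_{\Pi_1}u_tu_{x^1x^1}\ge0$, we bound $u_{x^1x^1}$, and then $u_t$.
Finally, \eqref{poin} and (C) bound $u$ and $u_x$.
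\end{proof}

\begin{lemma}\label{ls}
There is an $s=s(d,\delta)\in[7/4,2)$ such that $\cL$ maps $\WO_s(\Pi_1)$ onto
$L_s(\Pi_1)$ and
$$
\|u\|_{W^{1,2}_s(\Pi_1)}\le N\|\cL u\|_{L_s(\Pi_1)},
\qquad u\in\WO_s(\Pi_1).
$$
\end{lemma}

\begin{proof}
By (A) and duality, $A=\cL H^{-1}$ and its adjoint $A^*$ are bounded in every
$L_p(\Pi_1)$, $1<p<\infty$, with norms at most $N(d,\delta,p)$. Together with
Lemma \ref{l2} this gives, for some $N_1\ge2$,
$$
N_1^{-1}\|g\|_{L_2}^2\le\|Ag\|_{L_2}^2\le N_1\|g\|_{L_2}^2 .
$$
Hence the self-adjoint operator $E=I-N_1^{-1}A^*A$ has norm at most
$1-N_1^{-2}$ in $L_2$. Its norm in $L_{7/4}$ is at most $N$. By the
Riesz--Thorin theorem, its norm in $L_s$ is at most $1-N_1^{-2}/2$ for some
$s=s(d,\delta)\in[7/4,2)$. Since $g=Eg+N_1^{-1}A^*Ag$, we obtain
$$
\|g\|_{L_s}\le2N_1\|A^*Ag\|_{L_s}\le N\|Ag\|_{L_s}.
$$
Taking $g=Hu$ and using (A) proves the estimate. Surjectivity follows by the
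method of continuity along the segment from $H$ to $\cL$.
\end{proof}

This $s$ is fixed for the rest of the paper.

\begin{lemma}\label{local}
Let $1/2\le r<R\le1$. If $v\in W^{1,2}_s(\Lambda_R)$ and $\cL v=0$ in
$\Lambda_R$, then
$$
\|v\|_{W^{1,2}_s(\Lambda_r)}\le N(R-r)^{-2}\|v\|_{L_s(\Lambda_R)} .
$$
\end{lemma}

\begin{proof}
For $n\ge0$ set $r_n=R-2^{-n}(R-r)$, $h_n=r_{n+1}-r_n$, and
$J_n=\|v\|_{W^{1,2}_s(\Lambda_{r_n})}$. Take a smooth $\zeta$ that equals $1$
on $\Lambda_{r_n}$, vanishes on $\Pi_\infty\setminus\Lambda_{r_{n+1}}$, and
satisfies $|\zeta_x|^2+|\zeta_{xx}|+|\zeta_t|\le Nh_n^{-2}$. Applying
Lemma \ref{ls} to $\zeta v$, and then (C), we get
$$
J_n\le Nh_n^{-1}\|v_x\|_{L_s(\Lambda_{r_{n+1}})}
+Nh_n^{-2}\|v\|_{L_s(\Lambda_R)}
\le\tfrac18J_{n+1}+Nh_n^{-2}\|v\|_{L_s(\Lambda_R)} .
$$
The sequence $J_n$ is bounded. It remains to multiply by $8^{-n}$ and sum over
$n$.
\end{proof}

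We say that $\cD$ \emph{commutes with} $\cL$ in either of two cases:
$\cD=\Delta'$; or $\cD=\partial_t$ and $\sfa$ does not depend on $t$.

\begin{lemma}\label{holder}
Suppose that $\cD$ commutes with $\cL$, that $v\in W^{1,2}_s(\Lambda_1)$, and
that $\cL v=0$ in $\Lambda_1$. Then for almost all $z,z'\in\Lambda_{1/2}$,
$$
|\cD v(z)-\cD v(z')|\le N|z-z'|^{1/8}\|\cD v\|_{L_s(\Lambda_1)} .
$$
\end{lemma}

\begin{proof}
Mollify $v$ in $x'$. If $\cD=\partial_t$, mollify also in $t$, averaging over
later times. Let $V$ be the result of applying $\cD$ to the mollified
function. For small values of the mollification parameter, $V$ and all its
derivatives in $x'$ belong to $W^{1,2}_s(\Lambda_{7/8})$ and are annihilated by
$\cL$. Applying Lemma \ref{local} to these derivatives in turn, on shrinking
cylinders, we find
\begin{equation}\label{tang}
\sum_{|\gamma|\le2d}\|D_{x'}^\gamma V\|_{W^{1,2}_s(\Lambda_{3/4})}
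\le N\|V\|_{L_s(\Lambda_{7/8})}\le N\|\cD v\|_{L_s(\Lambda_1)} .
\end{equation}

Extend $V$ evenly in $t$ and multiply it by a smooth cutoff function. This
gives a compactly supported $\phi$ on $\bR^{d+1}$, equal to $V$ on
$\Lambda_{1/2}$, such that the $L_s$-norm of
$$
g=(1-\Delta')^d(1-\partial_t-\partial_{x^1}^2)\phi
$$
is at most $N$ times the left-hand side of \eqref{tang}. The Fourier
transforms satisfy
$$
(1+|\tau|+|\xi|)^{1/8}|\hat\phi|\le Nm|\hat g|,
\qquad
m=(1+|\tau|+|\xi^1|^2)^{-7/8}(1+|\xi'|^2)^{1/8-d}.
$$
Here $m\in L_s(\bR^{d+1})$, because $7s/8\ge49/32>3/2$. By the H\"older and
Hausdorff--Young inequalities,
$$
\frac{|\phi(z)-\phi(z')|}{|z-z'|^{1/8}}
\le N\int_{\bR^{d+1}}m|\hat g|\le N\|g\|_{L_s}
\le N\|\cD v\|_{L_s(\Lambda_1)} .
$$
Now let the mollification parameter tend to zero.
\end{proof}

\begin{theorem}\label{mean}
Suppose that $\cD$ commutes with $\cL$. Let $\kappa\ge2$,
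$\Lambda=\Lambda_r(t_0,x_0)$, $\Lambda^*=\Lambda_{\kappa r}(t_0,x_0)$, and
$u\in W^{1,2}_s(\Lambda^*)$. Then
$$
\big(|\cD u-(\cD u)_\Lambda|\big)_\Lambda
\le N\kappa^{-1/8}(|\cD u|^s)_{\Lambda^*}^{1/s}
+N\kappa^{(d+2)/s}(|\cL u|^s)_{\Lambda^*}^{1/s}.
$$
\end{theorem}

\begin{proof}
After a translation and a dilation, $\Lambda^*=\Lambda_1$ and
$\Lambda=\Lambda_{1/\kappa}$. By Lemma \ref{ls} there is a $w\in\WO_s(\Pi_1)$
with $\cL w=I_{\Lambda_1}\cL u$, and
$\|\cD w\|_{L_s(\Pi_1)}\le N\|\cL u\|_{L_s(\Lambda_1)}$. The mean oscillation
of $\cD w$ over $\Lambda$ is therefore at most
$$
2(|\cD w|^s)_\Lambda^{1/s}\le N\kappa^{(d+2)/s}\|\cL u\|_{L_s(\Lambda_1)} .
$$
By Lemma \ref{holder} with $v=u-w$, the mean oscillation of $\cD v$ over
$\Lambda$ is at most
$N\kappa^{-1/8}(\|\cD u\|_{L_s(\Lambda_1)}+\|\cD w\|_{L_s(\Lambda_1)})$.
Adding the two bounds proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

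In this section $\|\cdot\|$ is the norm of $L_{q,p}(\Pi_\infty)$. Let $\cQ$ be
the family of all $\Lambda_r(t,x)$ with $t\ge0$. For $z\in\Pi_\infty$ define
$$
Mg(z)=\sup_{z\in\Lambda\in\cQ}(|g|)_\Lambda,
\qquad
g^\#(z)=\sup_{z\in\Lambda\in\cQ}\big(|g-(g)_\Lambda|\big)_\Lambda .
$$
If $g$ is extended by zero, then $Mg\le NM_tM_xg$. So by (D), $M$ is bounded
in the mixed norms with any pair of exponents in $(1,\infty)$. Fix
$\sigma=(s+2)/2$ and set $M_\sigma g=(M|g|^\sigma)^{1/\sigma}$. Since
$\sigma<2\le p,q$,
\begin{equation}\label{max}
\|M_\sigma g\|\le N\|g\| .
\end{equation}

\begin{lemma}\label{sharp}
If $g$ is bounded and has bounded support, then
$\|g\|\le N(d,p,q)\|g^\#\|$.
\end{lemma}

\begin{proof}
Let $\psi$ also be bounded with bounded support. It suffices to prove
\begin{equation}\label{dual}
\Big|\int_{\Pi_\infty}g\psi\Big|\le N\int_{\Pi_\infty}g^\#M\psi ,
\end{equation}
because $M$ is bounded in the dual of $L_{q,p}(\Pi_\infty)$.

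Consider the dyadic boxes in $\Pi_\infty$ with sides
$4^n\times2^n\times\dots\times2^n$. Each lies in a member of $\cQ$ of
comparable volume. For an integer $k$, let $\cC_k$ be the family of maximal
dyadic boxes $C$ with $(|\psi|)_C>2^k$. Let $\psi_k$ equal $(\psi)_C$ on each
$C\in\cC_k$, and equal $\psi$ elsewhere. Then $|\psi_k|\le2^{k+d+2}$ almost
everywhere, and $\psi_k=\psi$ for large $k$.

Each box of $\cC_{k+1}$ lies in a box of $\cC_k$. Hence $\psi_{k+1}-\psi_k$
vanishes outside the boxes of $\cC_k$ and has zero integral over each of them.
Consequently,
$$
\Big|\int g(\psi_{k+1}-\psi_k)\Big|
\le N2^k\sum_{C\in\cC_k}\int_C|g-(g)_C|
\le N2^k\int_{\{NM\psi>2^k\}}g^\# .
$$
Summation over $k$ gives \eqref{dual}.
\end{proof}

We now apply Theorem \ref{mean} to the two operators
$$
L_0u=u_t+a^{ij}u_{x^ix^j},\qquad L_1u=u_t+a^{11}\Delta u .
$$

\begin{lemma}\label{two}
Let $R\in(0,1]$, and let $u$ be a test function for $\Pi_{R^4}$. Set
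$\varepsilon=(\omega(R)+R^2)^{1/s-1/\sigma}$. Then, with $N=N(d,\delta,p,q)$,
\begin{align}
\|\Delta'u\|&\le N\|L_0u\|+N\varepsilon\|u_{xx}\|,\label{first}\\
\|u_t\|&\le N\|L_1u\|+N\varepsilon\|u_{xx}\|.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $(P,\cD)$ be either $(L_0,\Delta')$ or $(L_1,\partial_t)$. We claim that
for every $\Lambda\in\cQ$ there is a simple operator $\cL$ such that $\cD$
commutes with $\cL$ and the coefficient matrix $e$ of $\cL-P$ satisfies
\begin{equation}\label{freeze}
(|e|I_{\{t<R^4\}})_\Lambda\le N(\omega(R)+R^2).
\end{equation}
If $\Lambda$ has radius $r>R$, take $\cL=H$ and note that
$(I_{\{t<R^4\}})_\Lambda\le R^4/r^2\le R^2$. If $r\le R$, use the averages
\eqref{avg} and take
$$
\sfa=\frac{\check a}{\hat a^{11}}\,\hat a\quad\text{if }P=L_0,
\qquad
\sfa=\check a\,I\quad\text{if }P=L_1 .
$$
In both cases $\sfa^{11}=\check a(x^1)$ and the eigenvalues of $\sfa$ lie in
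$[\delta^3,\delta^{-3}]$. In the second case $\sfa$ does not depend on $t$, and
\eqref{freeze} is immediate from Assumption \ref{as2}. In the first case it
follows from the same assumption, because
$|\sfa-\hat a|\le N|\hat a^{11}-\check a|$ and
$(|\hat a^{11}-\check a|)_\Lambda\le(|a^{11}-\check a|)_\Lambda$. The claim is
proved.

Since $e$ is bounded and $u=0$ for $t\ge R^4$, H\"older's inequality and
\eqref{freeze} give
$$
(|\cL u|^s)_\Lambda^{1/s}
\le(|Pu|^\sigma)_\Lambda^{1/\sigma}
+N\varepsilon(|u_{xx}|^\sigma)_\Lambda^{1/\sigma}.
$$
In Theorem \ref{mean}, $\Lambda^*\in\cQ$ whenever $\Lambda\in\cQ$. Using there
the operator $\cL$ chosen for $\Lambda^*$, we obtain in $\Pi_\infty$
$$
(\cD u)^\#\le N\kappa^{-1/8}M_\sigma(\cD u)
+N\kappa^{(d+2)/s}\big(M_\sigma(Pu)+\varepsilon M_\sigma(u_{xx})\big).
$$
By Lemma \ref{sharp} and \eqref{max},
$$
\|\cD u\|\le N\kappa^{-1/8}\|\cD u\|
+N\kappa^{(d+2)/s}\big(\|Pu\|+\varepsilon\|u_{xx}\|\big).
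$$
A large $\kappa=\kappa(d,\delta,p,q)$ absorbs the first term on the right.
\end{proof}

\begin{corollary}\label{short}
There are $h\in(0,1]$ and $N$, depending only on $d$, $\delta$, $K$, $p$, $q$,
and $\omega$, such that \eqref{est} holds with $T=h$.
\end{corollary}

\begin{proof}
Let $h=R^4$, with $R\in(0,1]$ to be chosen. We may assume that $u$ is a test
function for $\Pi_h$. Put $U=\|u_t\|+\|u_{xx}\|$. The constants below do not
depend on $R$. We have
$$
|L_1u|\le|L_0u|+N|u_{xx'}|,\qquad
|u_{x^1x^1}|\le N(|L_0u|+|u_t|+|u_{xx'}|),
$$
so \eqref{second} yields
\begin{equation}\label{U}
U\le N\|L_0u\|+N\|u_{xx'}\|+N\varepsilon U .
\end{equation}
For $\eta\in(0,1]$, apply (B) to $u(t,\eta x^1,x')$ for each $t$, and take the
$L_q$-norm in $t$. This gives
\begin{equation}\label{mixed}
\|u_{xx'}\|\le N\eta\|u_{x^1x^1}\|+N\eta^{-1}\|\Delta'u\| .
\end{equation}
By \eqref{poin}, and by (C) with parameter $R^2$,
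\begin{equation}\label{lower}
\|u\|+\|u_x\|\le NR^2U .
\end{equation}
In particular, $\|L_0u\|\le\|Lu\|+NR^2U$. Substituting \eqref{mixed} and
\eqref{first} into \eqref{U}, we arrive at
$$
U\le N\eta^{-1}\|Lu\|+N\big(\eta+\eta^{-1}(\varepsilon+R^2)\big)U .
$$
Choose first $\eta$ and then $R$ so small that the last term is at most $U/2$.
In view of \eqref{lower}, this proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $u\in\WO_{q,p}(\Pi_T)$ by zero for $t>T$. For $S\ge0$ let $J(S)$ be its
norm in $W^{1,2}_{q,p}((S,\infty)\times\bR^d)$. Take a smooth $\zeta(t)$ equal
to $1$ for $t\le h/2$ and to $0$ for $t\ge h$. Our assumptions are invariant
under translations in $t$, so Corollary \ref{short} applies to $\zeta(t-S)u$
on $(S,S+h)\times\bR^d$. Since $L(\zeta u)=\zeta Lu+\zeta'u$, and
$\zeta'(t-S)=0$ for $t\le S+h/2$, we get
$$
J(S)\le N\|Lu\|_{L_{q,p}(\Pi_T)}+NJ(S+h/2).
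$$
As $J(S)=0$ for $S\ge T$, iterating this $\lceil2T/h\rceil$ times gives
\eqref{est}, and hence uniqueness.

The operators $\theta L+(1-\theta)H$, $0\le\theta\le1$, satisfy Assumptions
\ref{as1} and \ref{as2} with the same $\delta$, $K$, and $\omega$. Thus
\eqref{est} holds for all of them with one constant. In particular, the range
of $H$ on $\WO_{q,p}(\Pi_T)$ is closed. This range contains
$C_0^\infty(\Pi_T)$, because the heat potential of such a function is smooth
and, with its derivatives, rapidly decreasing in $x$. Therefore $H$ is onto,
and by the method of continuity so is $L$.
\end{proof}

\begin{remark}
The condition $p,q\ge2$ was used only in \eqref{max}. Choosing $\sigma$ between
$s$ and $\min\{p,q\}$ gives Theorem \ref{main} for all $p,q\in(s,\infty)$. If
one wants only $p,q>2$, then $s=2$ will do, and the interpolation in
Lemma \ref{ls} can be skipped.
\end{remark}

\end{document}
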